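\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frv}{\mathfrak{v}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\scrK}{\mathscr{K}}
\newcommand{\scrO}{\mathscr{O}}
\newcommand{\scrX}{\mathscr{X}}
\newcommand{\tp}{{}^{\mathsf t}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\topo}{\mathrm{top}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
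\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ku}{Ku}

\title[Isogenous Gushel--Mukai varieties]{Motives and integral Chow groups of isogenous Gushel--Mukai varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every rational Hodge isometry between the vanishing cohomologies of two complex Gushel--Mukai (GM) varieties of even dimension lifts to an isometry of Chow motives. This extends the theorem of Fu and Moonen on generalised partners and duals to whole isogeny classes, which are dense in moduli. We also show that the Chow groups of these varieties are torsion-free, and that the homologically trivial part is a rational vector space depending only on the isogeny class. Finally, we prove the generalised Hodge and Tate conjectures with integral coefficients for GM varieties of every dimension.
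\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
This paper continues the study of algebraic cycles on complex Gushel--Mukai (GM) varieties made by Fu and Moonen in~\cite{FM}. A GM variety of dimension $n\in\{3,4,5,6\}$ is a smooth $n$-fold cut out of the cone over $\Gr(2,5)$ in~$\PP^{10}$ by a quadric and $6-n$ hyperplanes.

Fu and Moonen obtain three results. They compute the integral Chow groups, apart from $\CH_1$ of fourfolds and $\CH_2$ of sixfolds. They prove the generalised Hodge conjecture with rational coefficients and, for even~$n$, the Mumford--Tate and generalised Tate conjectures. And they show that generalised partners and generalised duals have the same rational Chow motive in middle degree. We strengthen all three, starting with the last.

\subsection{}
Suppose $n=2m$ is even. Let $V(X)\subset H^n(X,\QQ(m))$ be the orthogonal complement of the classes that come from the Grassmannian, with $(-1)^m$ times the intersection form. It is a Hodge structure of K3 type of rank~$22$, and it is the realisation of a self-dual Chow motive~$\frv(X)$; see Section~\ref{ss:motive}. We call two GM varieties $X$ and~$X'$ of even, possibly different, dimensions \emph{isogenous} if there is a Hodge isometry $V(X)\cong V(X')$.

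Generalised partners and duals are isogenous, but those of a given~$X$ account for at most two points of the period space. The isogeny class of~$X$, on the other hand, is dense in the moduli spaces of GM fourfolds and sixfolds for the analytic topology.

\begin{theoremA}
Let $X$ and $X'$ be complex GM varieties of even dimensions $n$ and~$n'$. Every Hodge isometry $V(X)\to V(X')$ is induced by an isometry of Chow motives $\frv(X)\to\frv(X')$. In particular, if $X$ and $X'$ are isogenous, then
\[
\frh^n(X)\cong\frh^{n'}(X')\bigl(\tfrac{n'-n}{2}\bigr).
\]
\end{theoremA}

An isometry of motives induces a Hodge isometry, so this classifies the motives $\frv(X)$ together with their pairings. There is an equivalent criterion in terms of Galois representations; see Corollary~\ref{cor:criterion}. (In odd dimension the corresponding question is answered by \cite[Section~7]{FM}, where the motive is expressed through the intermediate Jacobian.)

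The proof in~\cite{FM} starts from an equivalence of Kuznetsov components, which isogenous varieties need not have. We start instead from Markman's theorem~\cite{Markman} on Hodge isometries of hyperk\"ahler varieties. It provides a cycle that is invertible in cohomology, and the problem is to make it invertible modulo rational equivalence. For this we show that on a very general GM variety every homologically trivial endomorphism of~$\frv(X)$ is nilpotent. The argument combines a computation over the function field of the parameter space with a theorem of Bergman and Isaacs on finite groups acting on rings. An arbitrary isogeny is then reached by specialisation.

\subsection{}
Our second result covers all Chow groups in even dimension, including the two infinite-dimensional ones. Write $\Hdg^i(X,\ZZ)$ for the group of Hodge classes in $H^{2i}(X,\ZZ(i))$.

\begin{theoremB}
Let $X$ be a complex GM variety of dimension $n=2m$.
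\begin{enumerate}
\item For every $i$ the cycle class map $\CH^i(X)\to\Hdg^i(X,\ZZ)$ is surjective.
\item Its kernel is zero for $i\neq m+1$. For $i=m+1$ the kernel is uniquely divisible and equal to $\CH^{m+1}(X)_{\alg}$. In particular, $\CH^*(X)$ is torsion-free.
\item If $X'$ has dimension $2m'$ and is isogenous to~$X$, an algebraic correspondence induces an isomorphism of integral Chow groups $\CH^{m+1}(X)_{\hom}\cong\CH^{m'+1}(X')_{\hom}$.
\end{enumerate}
\end{theoremB}

The injectivity for $i\ne m+1$ is due to Fu and Moonen, and (i) for fourfolds is due to Perry~\cite{Perry}; we use both. For sixfolds, the image of $\CH^3(X)$ was known to have finite index in $\Hdg^3(X,\ZZ)$ by \cite{Perry,FM}.

\subsection{}
These two theorems have the following consequences.

\begin{theoremC}\leavevmode
\begin{enumerate}
\item For every complex GM variety, the generalised Hodge conjecture holds with coefficients in~$\ZZ$, and the generalised Tate conjecture holds with coefficients in~$\ZZ_\ell$ for every prime~$\ell$.
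\item Let $X_1,\ldots,X_r$ be isogenous GM varieties of even dimension whose transcendental cohomology has a CM field as its endomorphism algebra. Then the Hodge and Tate conjectures hold for $X_1\times\cdots\times X_r$.
\end{enumerate}
\end{theoremC}

Two natural statements are not proven here. One is the Mumford--Tate conjecture in odd dimension. The other is the analogue of Theorem~A for isomorphisms of Hodge structures that do not respect the forms; for these we do not know that the cohomology class is algebraic.

\subsection{}
For K3 surfaces, rational Hodge isometries are algebraic by Buskin~\cite{Buskin}, and Huybrechts~\cite{Huybrechts} showed that isogenous K3 surfaces have isomorphic Chow motives. His theorem is the model for ours. It applies to GM varieties whose Kuznetsov component comes from a twisted K3 surface, but these lie on a countable union of divisors. Fu and Vial~\cite{FV} treat cubic fourfolds with equivalent Kuznetsov components. An isomorphism that respects the pairings is constructed for dual GM fourfolds in~\cite{Lines}. Maulik, Shen and Yin~\cite{MSY} use Markman's work to compare homological motives of hyperk\"ahler varieties, and Chow motives under a Franchetta hypothesis.

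Passing from cohomology to Chow groups through the square of a universal family is Voisin's method~\cite{VoisinCI}. Lemma~\ref{lem:generic} is an instance of the stratification argument of \cite{FLVS}; for GM sixfolds compare Bolognesi--Laterveer~\cite{BL}. Gu~\cite{Gu} has recently combined such a statement with traces along finite covers for certain families of K3 surfaces. The use of K-theory for the integral Hodge conjecture follows Perry~\cite{Perry}.

\subsection{Notation}
Chow groups have integral coefficients unless a subscript~$\QQ$ is added. Chow motives are contravariant and have rational coefficients. The subscripts $\hom$ and $\alg$ indicate homologically and algebraically trivial classes. In Sections 2--5 all GM varieties have even dimension.

\section{Generalities on Gushel--Mukai varieties}

\subsection{}\label{ss:family}
Let $G=\Gr(2,5)$, and let $C^\circ\subset\PP^{10}$ be the cone over~$G$ with its vertex removed. It is the total space of $\scrO_G(1)$; we write $\gamma\colon C^\circ\to G$ for the projection. For $n=2m\in\{4,6\}$, let
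\[
B_n\subset H^0(\PP^{10},\scrO(2))\oplus H^0(\PP^{10},\scrO(1))^{\oplus(6-n)}
\]
be the open set of equations that define a GM $n$-fold, and let $\scrX\subset C^\circ\times B_n$ be the universal family. Both are defined over~$\QQ$. The classifying map from $B_n$ to the moduli stack of GM $n$-folds is smooth and surjective; see the proof of \cite[Proposition~A.2]{KP1}.

Let $X$ be a complex fibre, with hyperplane class~$H$. By \cite[Section~3]{DK2}, the cohomology $H^*(X,\ZZ)$ is torsion-free and vanishes in odd degrees. The map $\gamma^*\colon H^i(G,\QQ)\to H^i(X,\QQ)$ is bijective for $i<n$ and injective for $i=n$. The form $q(x,y)=(-1)^m\int_X x\cup y$ on $V(X)$ is non-degenerate of signature $(20,2)$, and the isomorphism class of the rational quadratic space $(V(X),q)$ depends neither on~$X$ nor on~$n$.

Let $T(X)\subset V(X)$ be the orthogonal complement of the Hodge classes. By Witt's theorem, every Hodge isometry $T(X)\to T(X')$ extends to a Hodge isometry $V(X)\to V(X')$.

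\subsection{}
Let $U\subset B_n(\CC)$ be a ball around a point with fibre~$X$. Parallel transport identifies $V(X_b)$ with $V(X)$ for $b\in U$, and we get a period map
\[
\wp\colon U\longrightarrow\Omega(V(X))=\bigl\{[\omega]\in\PP(V(X)_\CC)\bigm| q(\omega,\omega)=0,\ q(\omega,\bar\omega)<0\bigr\}.
\]

\begin{lemma}\label{lem:open}
The map $\wp$ is open.
\end{lemma}

\begin{proof}
The moduli space of GM $n$-folds has dimension $24$ for $n=4$ and $25$ for $n=6$. Its period map is the composition of a morphism to the moduli space of EPW sextics, all of whose fibres have dimension $4$, resp.~$5$, with an open embedding into the period space; see \cite{DK1,DK2} and the account in \cite{Debarre}. As $B_n$ is smooth over the moduli stack, every fibre of~$\wp$ has codimension at least $20=\dim\Omega(V(X))$. A holomorphic map of manifolds with this property is open.
\end{proof}

Since the rational isometries of $V(X)$ have dense orbits in $\Omega(V(X))$, the lemma also gives the density of isogeny classes stated in the introduction.

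\subsection{}\label{ss:motive}
For each $i\leq m$ take the classes $\gamma^*\sigma$, where $\sigma$ runs through the Schubert classes of codimension~$i$, and for $i<m$ take also the classes $H^{n-2i}\cdot\gamma^*\sigma$. Call the resulting cycles $e_1,\ldots,e_s\in\CH^*(X)_\QQ$. By hard Lefschetz, their cohomology classes are a basis of the orthogonal complement of~$V(X)$ in $H^*(X,\QQ)$. Let $e_1^*,\ldots,e_s^*$ be the dual basis of their span, and put
\[
\pi=[\Delta_X]-\sum_j e_j^*\times e_j,\qquad \frv(X)=(X,\pi,m).
\]
Then $\pi$ is a projector with $\tp\pi=\pi$ and $\pi_*e_j=0$, and the same formula defines a relative correspondence over~$B_n$. The realisation of $\frv(X)$ is~$V(X)$. With the Chow--K\"unneth decomposition of \cite[Section~7]{FM} we have
\begin{equation}\label{eq:decomp}
\frh^n(X)(m)\cong\frv(X)\oplus\mathbf{1}^{\oplus2},\qquad
\pi_*\CH^{m+1}(X)_\QQ=\CH^{m+1}(X)_{\hom,\QQ}.
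\end{equation}

For a morphism $f\colon\frv(X)\to\frv(X')$, put $f^\dagger=(-1)^{m+m'}\cdot\tp f$. Its realisation is the adjoint of that of~$f$ for the forms~$q$. We call $f$ an \emph{isometry} if $f^\dagger f=\id$ and $ff^\dagger=\id$.

\subsection{}\label{ss:EPW}
We need the following result of Debarre and Kuznetsov; see \cite[Section~5]{DK2}, in particular Theorems 5.12 and~5.19. For $X$ in a dense Zariski open subset of~$B_n$, the associated double EPW sextic~$Y$ is a projective hyperk\"ahler fourfold of $\mathrm{K3}^{[2]}$-type, with a polarisation~$h$ of Beauville--Bogomolov square~$2$. There is an isomorphism of Hodge structures
\[
\beta\colon V(X)\longrightarrow h^\perp\subset H^2(Y,\QQ(1))
\]
under which the Beauville--Bogomolov form corresponds to~$-q$. Moreover, there are a smooth projective variety~$F$ and a morphism $j\colon F\to Y$ such that $\alpha=j^*\circ\beta$ is injective and induced by an algebraic cycle on $X\times F$. Here $F$ is the threefold of lines on~$X$ if $n=4$, and the fourfold of $\sigma$-planes if $n=6$.

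We say that $b\in B_n(\CC)$, or $X_b$, is \emph{very general} if $b$ lies in this open subset, its coordinates are algebraically independent over~$\QQ$, and the Hodge structure $V(X_b)$ has only scalar endomorphisms. The eigenvectors of a non-scalar rational endomorphism form a nowhere dense subset of the period domain. Hence, by Lemma~\ref{lem:open}, the complement of the set of very general points is meagre in $B_n(\CC)$.

\section{Correspondences on a very general GM variety}

We first look at cycles defined over the function field $k=\QQ(B_n)$. Let $X_k$ be the generic fibre of $\scrX\to B_n$.

\begin{lemma}\label{lem:generic}
For every finitely generated purely transcendental extension $k_1$ of~$k$, we have $\End(\frv(X_{k_1}))=\QQ\cdot\id$.
\end{lemma}

\begin{proof}
Such an extension does not change Chow groups, so we may take $k_1=k$. Two distinct points of $\PP^{10}$ impose independent conditions on linear forms and on quadratic forms. The complement of the relative diagonal in $\scrX\times_{B_n}\scrX$ is therefore an open subset of a vector bundle over $(C^\circ\times C^\circ)\setminus\Delta$, and its Chow group is generated by classes pulled back from $G\times G$. The relative diagonal is irreducible of codimension~$n$. By the localisation sequence, and because restriction to the generic fibre is surjective, $\CH^n(X_k\times X_k)$ is generated by $[\Delta]$ and by products $\gamma^*\sigma\times\gamma^*\tau$ of Schubert classes.

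In such a product one of the factors has codimension at most~$m$. That factor is one of the~$e_j$, so
\[
\pi\circ(\gamma^*\sigma\times\gamma^*\tau)\circ\pi=\pi_*\gamma^*\sigma\times\pi_*\gamma^*\tau=0.
\]
Hence $\pi\circ\CH^n(X_k\times X_k)_\QQ\circ\pi=\QQ\cdot\pi$.
\end{proof}

The cycles that arise from an isogeny are in general not defined over such a field~$k_1$. The next theorem, from~\cite{BI}, allows us to pass to finite extensions.

\begin{theorem}[Bergman--Isaacs]\label{thm:BI}
Let a finite group $\Gamma$ act by automorphisms on an associative ring~$I$, not assumed to have a unit. If $I$ has no $|\Gamma|$-torsion and $I^\Gamma=0$, then $I$ is nilpotent.
\end{theorem}

\begin{proposition}\label{prop:nil}
Let $X$ be a very general GM variety. Every endomorphism of $\frv(X)$ that acts as zero on $V(X)$ is nilpotent.
\end{proposition}

\begin{proof}
Write $X=X_b$. The point $b$ gives an embedding $k\subset\CC$ with $X=X_k\otimes_k\CC$. The given endomorphism comes from some $\nu\in\End(\frv(X_L))$, where $L\subset\CC$ is finitely generated over~$k$. Choose a purely transcendental extension $k_1$ of~$k$ over which $L$ is finite. After enlarging~$L$, we may assume that $L/k_1$ is Galois, with group~$\Gamma$.

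The group $\Gamma$ acts by ring automorphisms on the $\QQ$-algebra $R=\End(\frv(X_L))$. Galois descent for rational Chow groups and Lemma~\ref{lem:generic} give $R^\Gamma=\QQ\cdot\id$. Let $I\subset R$ be the ideal of homologically trivial elements. It is stable under~$\Gamma$, since homological triviality can be tested in the $\ell$-adic cohomology of~$X_{\overline L}$. As $\id\notin I$, we have $I^\Gamma=0$. By Theorem~\ref{thm:BI} the ring~$I$ is nilpotent, and it contains~$\nu$.
\end{proof}

\section{Motives of isogenous GM varieties}

\subsection{}
We use two theorems on projective hyperk\"ahler varieties of $\mathrm{K3}^{[2]}$-type. By Charles and Markman~\cite{CM}, such a variety~$Y$ satisfies the Lefschetz standard conjecture; in particular, the inverse of $h^2\colon H^2(Y,\QQ)\to H^6(Y,\QQ)$ is algebraic. By Markman \cite[Theorem~1.1]{Markman}, every Hodge isometry $H^2(Y,\QQ)\to H^2(Y',\QQ)$ between two of them is algebraic.

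\begin{proposition}\label{prop:vg}
Theorem~A holds if both $X$ and $X'$ are very general.
\end{proposition}

\begin{proof}
We first show that the map $\beta$ of Section~\ref{ss:EPW} and its inverse are algebraic. Let $\lambda$ be an ample class on~$F$, let $d=\dim F$, and consider the algebraic map
\[
c\colon H^2(Y,\QQ(1))\longrightarrow V(X),\qquad y\longmapsto\tp\alpha\bigl(\lambda^{d-2}\cup j^*y\bigr).
\]
Since $X$ is very general, $c\circ\beta$ is a rational scalar. If $\omega$ spans $V(X)^{1,-1}$, then $\alpha(\omega)$ is a non-zero holomorphic $2$-form on~$F$, and so
\[
\int_X c\beta(\omega)\cup\bar\omega=\int_F\lambda^{d-2}\cup\alpha(\omega)\cup\overline{\alpha(\omega)}\neq0.
\]
Thus the scalar is non-zero, and $\beta^{-1}$ is algebraic. Composing the transpose of~$c$ with the inverse of~$h^2$ gives a non-zero algebraic map from $V(X)$ to $H^2(Y,\QQ(1))=\beta(V(X))\oplus\QQ h$. Being a morphism of Hodge structures, it is a multiple of~$\beta$. Hence $\beta$ is algebraic. The same holds for the map $\beta'$ attached to~$X'$.

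Let $\varphi\colon V(X)\to V(X')$ be a Hodge isometry. By sending $h$ to~$h'$, we extend $\beta'\varphi\beta^{-1}$ to a Hodge isometry $H^2(Y,\QQ)\to H^2(Y',\QQ)$, which is algebraic by Markman's theorem. So $\varphi$ is the realisation of a morphism $g\colon\frv(X)\to\frv(X')$.

Both $g^\dagger g$ and $gg^\dagger$ act as the identity in cohomology. By Proposition~\ref{prop:nil}, applied to $X$ and to~$X'$, both are unipotent. Hence $g$ is an isomorphism. Write $g^\dagger g=\id+\nu$, and put
\[
u=\sum_{i\geq0}\binom{-1/2}{i}\nu^i,\qquad f=g\circ u.
\]
The sum is finite, and $u^\dagger=u$ because $\nu^\dagger=\nu$. Therefore $f^\dagger f=u(\id+\nu)u=\id$. As $f$ is invertible, it is an isometry, and its realisation is~$\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Write $X=X_{b_0}$ and $X'=X'_{b_0'}$, and let $\varphi\colon V(X)\to V(X')$ be a Hodge isometry. Choose balls $U\ni b_0$ and $U'\ni b_0'$, with period maps $\wp$ and~$\wp'$, and consider the analytic set
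\[
Z=\bigl\{(b,b')\in U\times U'\bigm|\varphi(\wp(b))=\wp'(b')\bigr\}.
\]
It contains $z_0=(b_0,b_0')$. For $z=(b,b')\in Z$, parallel transport of~$\varphi$ gives a Hodge isometry $\varphi_z\colon V(X_b)\to V(X'_{b'})$. The projections $Z\to U$ and $Z\to U'$ are base changes of the period maps, so they are open by Lemma~\ref{lem:open}. Hence for $z$ outside a meagre subset of~$Z$, both $b$ and~$b'$ are very general, and Proposition~\ref{prop:vg} lifts $\varphi_z$ to an isometry of motives.

We claim that the set $Z'$ of all $z\in Z$ for which $\varphi_z$ lifts to an isometry is a countable union of closed analytic subsets. Using fibre products of relative Hilbert schemes and resolution of singularities, we find countably many smooth varieties~$P_i$, projective over $B_n\times B_{n'}$, each with a relative correspondence $f_i$ with rational coefficients, such that every morphism $\frv(X_b)\to\frv(X'_{b'})$ occurs as a fibre~$f_{i,p}$. We may assume $f_i=\pi'\circ f_i\circ\pi$. The locus where a relative cycle vanishes in the rational Chow group of the fibre is a countable union of Zariski closed subsets \cite[Lemma~3.2]{VoisinBook}. We apply this to $f_i^\dagger f_i-\pi$ and $f_if_i^\dagger-\pi'$. It follows that the points $p$ for which $f_{i,p}$ is an isometry form a countable union of closed subvarieties $P_{ij}\subset P_i$.

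On the analytic space $P_{ij}\times_{B_n\times B_{n'}}Z$, the realisation of $f_{i,p}$ is a locally constant function with values in $\Hom_\QQ(V(X),V(X'))$. The subspace where it equals~$\varphi$ is open and closed, hence proper over~$Z$. Its image $Z_{ij}$ is closed analytic by Remmert's theorem, and $Z'=\bigcup Z_{ij}$. This proves the claim.

Let $Z_0$ be an irreducible component of~$Z$ through~$z_0$. It contains a non-empty open subset of~$Z$, and the $Z_{ij}$ cover this subset up to a meagre set. By Baire's theorem some $Z_{ij}$ contains a non-empty open subset of~$Z_0$, and hence all of~$Z_0$. Thus $z_0\in Z'$. The last assertion of the theorem follows from~\eqref{eq:decomp}.
\end{proof}

\subsection{}
Isogenies can be detected $\ell$-adically. Choose models of $X$ and~$X'$ over a finitely generated field $K\subset\CC$.

\begin{corollary}\label{cor:criterion}
The following are equivalent.
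\begin{enumerate}
\item The varieties $X$ and $X'$ are isogenous.
\item There is an isometry of Chow motives $\frv(X)\cong\frv(X')$ over~$\CC$.
\item For every prime $\ell$ there is an isometry $V(X)\otimes\QQ_\ell\cong V(X')\otimes\QQ_\ell$ that commutes with an open subgroup of $\Gal(\overline K/K)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~A shows that (i) implies (ii). An isometry of motives is defined over a finitely generated field, so (ii) implies (iii).

Assume (iii), and write $T=T(X)$ and $T'=T(X')$. The Andr\'e motives of $X$ and~$X'$ are abelian and satisfy the Mumford--Tate conjecture \cite[Section~6]{FM}. By Commelin~\cite{Commelin}, the conjecture then holds for their direct sum. The isometry in~(iii) therefore restricts to an isometry in $\Hom_{\Hdg}(T,T')\otimes\QQ_\ell$. In particular, there is an isomorphism of irreducible Hodge structures $\psi\colon T\to T'$.

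By Zarhin~\cite{Zarhin}, $E=\End_{\Hdg}(T)$ is a totally real or CM field, on which the adjoint is complex conjugation. The element $a=\psi^\dagger\psi$ compares two polarisations of~$T$, so it is totally positive. For $e\in E$, the map $\psi e$ is an isometry if and only if $e\bar e=a^{-1}$. By~(iii), this equation has a solution in $E\otimes\QQ_\ell$ for every~$\ell$. It then has a solution in~$E$, by the local-global principle for squares if $E$ is totally real, and by Hasse's norm theorem if $E$ is a CM field. This gives~(i).
\end{proof}

\section{Integral Chow groups}

By \cite[Section~4]{FM}, for a GM variety $X$ of dimension $2m$ the map
\begin{equation}\label{eq:known}
\cl\colon\CH^i(X)\longrightarrow H^{2i}(X,\ZZ)\quad
\text{is injective for $i\leq m$ and bijective for $i\geq m+2$.}
\end{equation}
We treat codimension $m+1$ on fourfolds directly, and then pass to sixfolds through K-theory.

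\subsection*{Gushel--Mukai fourfolds}

\begin{lemma}\label{lem:conics}
Every GM fourfold contains a line. Any two lines on it are algebraically equivalent, and every smooth conic on it is algebraically equivalent to twice a line.
\end{lemma}

\begin{proof}
For $d\in\{1,2\}$, the space of maps $\PP^1\to G$ of degree~$d$ is irreducible, and the lifts of such a map to~$C^\circ$ form a vector space of dimension $d+1$. So the locus of smooth rational curves of degree~$d$ in the Hilbert scheme of~$C^\circ$ has an irreducible closure~$M_d$. The members of~$M_d$ are lines, resp.\ plane conics, and each imposes the same number of conditions on linear forms and on quadratic forms. Hence
\[
I_d=\{(D,b)\in M_d\times B_4\mid D\subset X_b\}
\]
is open in a vector bundle over~$M_d$, and is irreducible. It is proper over~$B_4$.

On a general GM fourfold the Hilbert scheme of lines is an irreducible threefold \cite[Section~5]{DK2}, and the Hilbert scheme of conics is an irreducible fivefold whose general member is smooth~\cite{IM}. So the general fibre of $I_d\to B_4$ is non-empty and connected. As $B_4$ is normal, the Stein factorisation shows that every fibre is non-empty and connected. Finally, a general point of a general GM fourfold lies on more than one line \cite[Section~5]{DK2}. The closed subset of singular conics in~$I_2$ therefore maps onto~$B_4$, and the cycle of a singular conic is a sum of two lines.
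\end{proof}

\begin{proposition}\label{prop:four}
If $X$ is a GM fourfold, then $\CH^3(X)_{\hom}=\CH^3(X)_{\alg}$, and this group is uniquely divisible.
\end{proposition}

\begin{proof}
As $X$ is rationally connected, $\CH^3(X)$ is generated by rational curves, by Tian and Zong \cite[Theorem~1.3]{TZ}. By Mori's bend-and-break \cite[Section~II.5]{Kollar}, a rational curve is algebraically equivalent to a sum of rational curves of anticanonical degree at most~$5$. Since $-K_X=2H$, these are lines and smooth conics. By Lemma~\ref{lem:conics}, every $1$-cycle is algebraically equivalent to a multiple of a line. This gives the first assertion, and it shows that $\CH^3(X)_{\hom}$ is divisible.

By Bloch and Srinivas~\cite{BS}, there are an integer $N>0$, a smooth projective threefold~$D$, possibly disconnected, a morphism $\iota\colon D\to X$ and a correspondence~$W$, such that multiplication by~$N$ on $\CH^3(X)$ factors as
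\[
\CH^3(X)\xrightarrow{\;W_*\;}\CH^2(D)\xrightarrow{\;\iota_*\;}\CH^3(X).
\]
Bloch's map from the torsion of $\CH^i$ to $H^{2i-1}(-,\QQ/\ZZ)$ commutes with correspondences~\cite{Bloch}, and it is injective for $i=2$ by Merkurjev and Suslin \cite[Section~18]{MS}. Since $H^5(X,\QQ/\ZZ)=0$, the map $W_*$ kills torsion classes. So the torsion subgroup of $\CH^3(X)_{\hom}$ is killed by~$N$. Being the torsion subgroup of a divisible group, it is also divisible, and hence it is zero.
\end{proof}

\subsection*{Comparison with K-theory}
Let $F^\bullet$ be the filtration of $K_0(X)$ by codimension of support. The natural map $\CH^i(X)\to\gr_F^iK_0(X)$ is surjective, and for $i\geq 1$ its kernel is killed by $(i-1)!$; see \cite[Example~15.3.6]{Fulton}. If $\xi\in F^i$ corresponds to a cycle~$z$, then $\ch(\xi)$ is $\cl(z)$ plus terms of higher degree. With~\eqref{eq:known}, this gives by induction
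\begin{equation}\label{eq:support}
\text{if $i\leq m+1$ and $\ch_j(\xi)=0$ for all $j<i$, then $\xi\in F^i$.}
\end{equation}

Because $H^*(X,\ZZ)$ is torsion-free, the Chern character is injective on $K_0^{\topo}(X)$. Moreover, the leading term of the Chern character of a topological class is integral, and every integral class of even degree is such a leading term~\cite{AH}. We call a topological class a Hodge class if all components of its Chern character are Hodge classes. Let $K_0(X)_{\hom}$ and $Q(X)$ be the kernel and cokernel of the map from $K_0(X)$ to the group of Hodge classes in $K_0^{\topo}(X)$.

\begin{lemma}\label{lem:gr}
The map $\CH^{m+1}(X)\to\gr_F^{m+1}K_0(X)$ is an isomorphism.
\end{lemma}

\begin{proof}
For fourfolds the source is torsion-free, by Proposition~\ref{prop:four}. Let $X$ be a sixfold. In the Brown--Gersten--Quillen spectral sequence
\[
E_2^{p,q}=H^p(X,\scrK_{-q})\Longrightarrow K_{-p-q}(X)
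\]
we have $E_2^{p,-p}=\CH^p(X)$ and $E_\infty^{p,-p}=\gr_F^pK_0(X)$. For $p\leq3$ the group $\CH^p(X)$ is torsion-free, so all differentials into position $(p,-p)$ vanish. The differentials into position $(4,-4)$ are therefore defined on the whole of $H^2(X,\scrK_3)$, $H^1(X,\scrK_2)$ and $H^0(X,\scrK_1)=\CC^*$. Their images are killed by~$6$, so it suffices to show that these three groups are divisible.

The group $H^{p-1}(X,\scrK_p)$ is the motivic cohomology group $H_{\mathrm M}^{2p-1}(X,\ZZ(p))$. Its quotient by an integer $N>0$ embeds into $H_{\mathrm M}^{2p-1}(X,\ZZ/N(p))$. By the Beilinson--Lichtenbaum conjecture, proven by Voevodsky~\cite{Voevodsky}, we have exact sequences
\begin{gather*}
0\longrightarrow H^3_{\mathrm M}(X,\ZZ/N(2))\longrightarrow H^3(X,\ZZ/N),\\
H^4_{\mathrm{nr}}(X,\ZZ/N)\longrightarrow H^5_{\mathrm M}(X,\ZZ/N(3))\longrightarrow H^5(X,\ZZ/N).
\end{gather*}
The groups on the right vanish. So does the unramified cohomology group, because $X$ is rational \cite[Proposition~4.2]{DK1}. This proves the divisibility.
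\end{proof}

\begin{lemma}\label{lem:Khom}
We have $K_0(X)_{\hom}\cong\CH^{m+1}(X)_{\hom}$.
\end{lemma}

\begin{proof}
By \eqref{eq:support} we have $K_0(X)_{\hom}\subset F^{m+1}$, so Lemma~\ref{lem:gr} gives a map to $\CH^{m+1}(X)_{\hom}$. It is injective because, by~\eqref{eq:known}, the Chern character is injective on~$F^{m+2}$. Given $z\in\CH^{m+1}(X)_{\hom}$, choose a lift $\xi\in F^{m+1}$. The leading term of $\ch(\xi)$ is an integral class of codimension at least $m+2$, which is algebraic by~\eqref{eq:known}. Subtracting elements of~$F^{m+2}$ one degree at a time, we arrive at a lift with $\ch(\xi)=0$.
\end{proof}

\subsection*{Gushel--Mukai sixfolds}
Let $X$ be a GM sixfold. It has a generalised partner~$X_1$ of dimension~$4$, obtained from the same Lagrangian and a general point of the dual EPW sextic; see \cite[Section~3]{DK1}. By Kuznetsov and Perry~\cite{KP2}, there is an equivalence $\Ku(X)\simeq\Ku(X_1)$, and it is of Fourier--Mukai type; see \cite[Section~8]{FM}.

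Fourier--Mukai kernels act compatibly on $K_0$ and~$K_0^{\topo}$, and they preserve Hodge classes. The complement of the Kuznetsov component is generated by an exceptional collection, each member of which contributes the same summand~$\ZZ$ to $K_0$ and to~$K_0^{\topo}$. Consequently
\begin{equation}\label{eq:partner}
K_0(X)_{\hom}\cong K_0(X_1)_{\hom},\qquad Q(X)\cong Q(X_1).
\end{equation}

\begin{proof}[Proof of Theorem~B]
(i) Let $X_1$ be a fourfold. Codimension~$2$ is Perry's theorem~\cite{Perry}. The group $H^6(X_1,\ZZ)$ is generated by a line, and the other codimensions are clear. Subtracting leading terms one at a time, we find that $Q(X_1)=0$.

Let $X$ be a sixfold. By~\eqref{eq:partner} we have $Q(X)=0$. Take $a\in\Hdg^i(X,\ZZ)$. The cases $i\leq2$ and $i\geq5$ are in \cite[Section~4]{FM}, so let $i\in\{3,4\}$. Choose a topological class whose Chern character is $a$ plus terms of higher degree. All rational cohomology classes of degree greater than~$6$ are Hodge classes, so our topological class is a Hodge class, and it comes from some $\xi\in K_0(X)$. By~\eqref{eq:support} we have $\xi\in F^i$. Hence $a=\ch_i(\xi)$ is the class of an integral cycle.

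(ii) For $i\neq m+1$ this is~\eqref{eq:known}, and for fourfolds the remaining case is Proposition~\ref{prop:four}. For a sixfold~$X$ with partner~$X_1$, Lemma~\ref{lem:Khom} and~\eqref{eq:partner} give an isomorphism $\CH^3(X_1)_{\hom}\cong\CH^4(X)_{\hom}$, so the latter group is uniquely divisible. By Grothendieck--Riemann--Roch, this isomorphism is induced by a correspondence with rational coefficients. As $\CH^3(X_1)_{\hom}=\CH^3(X_1)_{\alg}$, every element of $\CH^4(X)_{\hom}$ has a non-zero multiple in $\CH^4(X)_{\alg}$. This subgroup is divisible and the ambient group is torsion-free, so the two are equal.

(iii) By (ii) we have $\CH^{m+1}(X)_{\hom}=\CH^{m+1}(X)_{\hom,\QQ}$, and likewise for~$X'$. Now apply Theorem~A and~\eqref{eq:decomp}.
\end{proof}

\section{The Hodge and Tate conjectures}

\subsection{}
Let $X$ be a complex GM variety of any dimension~$n$. Denote by $N^rH^i(X,\ZZ)$ the subgroup of classes that vanish outside a closed subset of codimension at least~$r$. The \emph{integral generalised Hodge conjecture} says that $N^rH^i(X,\ZZ)$ contains every integral class that lies in a rational sub-Hodge structure of Hodge coniveau at least~$r$. The \emph{integral generalised Tate conjecture} is the same statement for $H^i(X,\ZZ_\ell)$ and subrepresentations of Tate coniveau at least~$r$. Tate coniveau is defined by integrality of Frobenius eigenvalues as in \cite[Section~6]{FM}, and we use the same definition in odd degree.

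\begin{proof}[Proof of Theorem~C\,\textup{(i)}]
We first show that
\begin{equation}\label{eq:sat}
H^i(X,\ZZ)/N^rH^i(X,\ZZ)\quad\text{is torsion-free for all $i$ and $r$.}
\end{equation}
For $r>i/2$ the subgroup $N^r$ is zero, since $H^i(X,\ZZ)$ is torsion-free. For $i=2r$ it is the group of algebraic classes, which equals $\Hdg^r(X,\ZZ)$ by Theorem~B if $n$ is even and by \cite[Section~4]{FM} if $n$ is odd. If $i\neq n$, then $H^i(X,\ZZ)$ is zero or consists of Hodge classes, so \eqref{eq:sat} holds in these degrees. There remain the cases $i=n$ with $r=1$, and $i=n\in\{5,6\}$ with $r=2$.

Let $\scrH^q(A)$ be the Zariski sheaf attached to Betti cohomology with coefficients in~$A$. The Bloch--Ogus spectral sequence gives inclusions
\[
H^n/N^1\subset H^0\bigl(X,\scrH^n(\ZZ)\bigr),\qquad N^1/N^2\subset H^1\bigl(X,\scrH^{n-1}(\ZZ)\bigr).
\]
By Colliot-Th\'el\`ene and Voisin \cite[Theorem~3.1]{CTV}, for every $M>0$ the sequence
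\[
0\longrightarrow\scrH^q(\ZZ)\xrightarrow{\;M\;}\scrH^q(\ZZ)\longrightarrow\scrH^q(\ZZ/M)\longrightarrow0
\]
is exact. Hence the first group is torsion-free, and the $M$-torsion of the second is a quotient of $H^{n-1}_{\mathrm{nr}}(X,\ZZ/M)$. For $n\geq5$ this vanishes, because $X$ is rational \cite[Proposition~4.2]{DK1}. This proves~\eqref{eq:sat}.

By \eqref{eq:sat} and the comparison of Betti and $\ell$-adic cohomology, both integral conjectures follow from their rational versions. These are proven in \cite[Sections 5 and~6]{FM}, except for the generalised Tate conjecture with $n$ odd. In that case the generalised Hodge conjecture gives $H^i=N^{\lfloor i/2\rfloor}H^i$ for all~$i$. By the Weil conjectures, no non-zero subrepresentation of~$H^i$ has Tate coniveau greater than~$i/2$, so there is nothing more to prove.
\end{proof}

\subsection{}
For products we follow the argument known for K3 surfaces; see \cite{RM,Buskin}.

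\begin{proof}[Proof of Theorem~C\,\textup{(ii)}]
Let $T=T(X_1)$ and $E=\End_{\Hdg}(T)$. As the Hodge classes on~$X_1$ are algebraic, $T$ is the realisation of a direct summand $\mathfrak t$ of $\frv(X_1)$. By Theorem~A, the motive of $X_1\times\cdots\times X_r$ is a sum of Tate twists of tensor powers of~$\mathfrak t$.

By Zarhin~\cite{Zarhin}, the Hodge group of~$T$ is the full unitary group of $T$ over~$E$. Over~$\CC$ it becomes a product of general linear groups, acting through the sum of their standard representations and the duals of these. By the first fundamental theorem of invariant theory, the Hodge classes in the tensor powers of~$T$ are spanned by products of Hodge classes in $T\otimes T$, with the factors permuted. The form~$q$ identifies the Hodge classes in $T\otimes T$ with~$E$.

The elements $e\in E$ with $e\bar e=1$ span~$E$ over~$\QQ$. Indeed, the elements $x/\bar x$ are dense in the product of the unit circles in $E\otimes\mathbb R$, and this product spans $E\otimes\mathbb R$. Each such~$e$ extends to a Hodge isometry of $V(X_1)$, so it is algebraic by Theorem~A. This proves the Hodge conjecture for the product.

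The Mumford--Tate conjecture holds for~$T$ by \cite[Section~6]{FM}. So the connected $\ell$-adic monodromy group of~$T$ is reductive, and the Tate classes in the tensor powers of $T\otimes\QQ_\ell$ are spanned by Hodge classes. The Tate conjecture follows.
\end{proof}

\end{document}
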